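\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Newton stratification for polynomials: the strata of codimension one.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Newton polygons of additive exponential sums stratify the space of polynomials of degree $d$ in characteristic $p$. Blache and F\'erard described the open stratum for $p\geq 3d$. We describe all the strata of codimension at most one, for every $p$ prime to $d$. The Hasse polynomial at a vertex of the generic polygon is a minor of a Grunsky matrix. We show that these minors are constant or absolutely irreducible, we decide which of them coincide, and we compute the Newton polygon along each of the resulting hypersurfaces.
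\end{abstract}

\maketitle

\section*{Introduction}

Fix a prime $p$, a primitive $p$-th root of unity $\zeta$, and an integer $d\geq2$ prime to $p$. A polynomial $f=x^d+a_{d-1}x^{d-1}+\dots+a_1x$ over $\F_q$, $q=p^m$, defines exponential sums and an $L$-function
$$S_k(f)=\sum_{x\in\F_{q^k}}\zeta^{{\rm Tr}_{\F_{q^k}/\F_p}f(x)},\qquad L(f,T)=\exp\Big(\sum_{k\geq1}S_k(f)\frac{T^k}{k}\Big).$$
By Weil's theorem, $L(f,T)=\sum L_nT^n$ is a polynomial of degree $d-1$ whose reciprocal roots have complex modulus $\sqrt q$. We write $NP(f)$ for its Newton polygon with respect to $(p-1)v_q$, where $v_q(q)=1$. Thus $NP(f)$ is the $q$-adic polygon stretched vertically by $p-1$, and its slopes are symmetric under $\lambda\mapsto p-1-\lambda$. Any polynomial of degree $d$ can be brought to the above shape, over an extension, without changing its polygon.

The polynomials $f$ form an affine space $\A^{d-1}$, which is partitioned into {\it Newton strata} according to $NP(f)$. By the specialization theorem of Grothendieck and Katz ({\it cf.} \cite{ka}, 2.3), on every irreducible subvariety there is a lowest polygon, and the locus where it is attained is open and dense.

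\medskip

The polygons have been computed for $d=3,4,6$ ({\it cf.} \cite{sp}, \cite{ho1}, \cite{ho2}). For general $d$, Zhu \cite{zh} found the generic polygon for large $p$. Blache and F\'erard (\cite{bf}, Theorem 4.1) gave it explicitly for $p\geq3d$, together with a {\it Hasse polynomial} $H_{d,p}$ defining the complement of the open stratum. There are analogues for $T$-adic sums \cite{lln} and for two poles \cite{mz}, again for $p$ large with respect to the degree. For small $p$, one knows the first generic slope when $p=2$ \cite{sz}, the first generic vertex for many $d$ (\cite{b1}, \cite{b2}), and the generic $a$-number of the curves $y^p-y=f(x)$ \cite{cu}. Beyond the open stratum, the closest result we know is due to Blache \cite{b3}: for $p=2$, he computes the first vertex in the cases where the first Hasse polynomial vanishes.

\medskip

Our purpose is to pass from the open stratum to all the strata of codimension at most one, with no condition on $p$. For a subset $S$ of $\{1,\dots,d-1\}$, let $\sigma S$ be its image under multiplication by $p$ modulo $d$, and set
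$$R=\sigma S\setminus S,\qquad C=S\setminus\sigma S,\qquad Y(S)=\sum_{i\in S}\Big\lfloor\frac{pi}{d}\Big\rfloor+\#R.$$
Let $\Pi$ be the lower convex hull of the points $(\#S,Y(S))$. Each vertex $V$ of $\Pi$ comes from a single $S$; we call the unordered pair $\{C,d-R\}$ the {\it type} of $V$. Let $x(z)=z+\cdots$ be the Laurent series in $1/z$ with $f(x(z))=z^d$. Define the {\it Grunsky coefficients} $\gamma_{u,c}$ and the polynomial $H_V$ by
\begin{equation}\label{gr}
d\log\frac{x(z)-x(w)}{z-w}=\sum_{u,c\geq1}\gamma_{u,c}z^{-u}w^{-c},\qquad H_V=\det(\gamma_{d-r,c})_{r\in R,\,c\in C}\bmod p.
\end{equation}
As a first step, we show that $\Pi$ is the generic polygon, and that $NP(f)$ passes through $V$ exactly when $H_V(f)\neq0$. Our main results (Theorems \ref{A} and \ref{B}) are the following.

\medskip

{\it The polynomial $H_V$ is absolutely irreducible as soon as $C\neq\emptyset$, and two such vertices give the same hypersurface exactly when they have the same type. For $d\geq4$, the polygon at a general point of this hypersurface is the lower convex hull of the integer points on or above $\Pi$, once the vertices of that type are removed. If $p$ is odd and one of these vertices has abscissa $(d-1)/2$, the integer point just above it must be removed too.}

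\medskip

In particular the strata of codimension one are irreducible. In the range $p\geq3d$ of \cite{bf}, there are $(d-\gcd(d,p-1))/2$ of them.

We start, like \cite{bf}, from Dwork's theory, but we write Frobenius in the basis given by the powers of $z=f^{1/d}$. There it is a monomial matrix times a matrix congruent to the identity. This is done in section 1. Section 2 studies the minors of the Grunsky matrix, and section 3 relates them to the coefficients of $L(f,T)$. In section 4 we bound the rise of the polygon along $H_V=0$. The theorems are deduced in section 5.

\section{Frobenius and the Grunsky coefficients.}

Let $I=\{1,\dots,d-1\}$, and write $pi=dl_i+\sigma i$ with $\sigma i\in I$. Thus $\sigma$ is a permutation of $I$, and $l_i$ is a nondecreasing function of $i$ with values in $[0,p-1]$. We regard $a_1,\dots,a_{d-1}$ as variables, and give $a_n$ the {\it weight} $d-n$. The word {\it degree} refers to the ordinary total degree. The {\it initial form} of a polynomial is its nonzero homogeneous part of lowest degree, and that degree is its {\it order}.

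\subsection{Grunsky coefficients.}
The following facts are classical ({\it cf.} \cite{du}, Chapter 4). Write $x(z)=z+\sum_{k\geq1}b_kz^{1-k}$. Then $b_k$ has weight $k$, and its linear part is $-a_{d-k}/d$ for $k<d$. So $b_1,\dots,b_{d-1}$ are coordinates on $\A^{d-1}$ over $\Z[1/d]$. The quotient in \eqref{gr} equals $1-\sum b_{u+c}z^{-u}w^{-c}$, so that $\gamma_{u,c}=\gamma_{c,u}$ has weight $u+c$. The coefficients of $\log((x(w)-X)/w)$, as a series in $1/w$, are polynomials in $X$. Putting $X=x(z)$ and subtracting $\log(1-z/w)$, we get
\begin{equation}\label{faber}
z^u\equiv\frac ud\sum_{c\geq1}\gamma_{u,c}z^{-c}\quad\text{modulo polynomials in }x.
\end{equation}
In particular $\gamma_{u,c}$ is $p$-integral when $p\nmid u$.

\subsection{The matrix of Frobenius.}
Let $AH$ be the Artin--Hasse exponential, $\pi$ the uniformizer of $\Z_p[\zeta]$ with $AH(\pi)=\zeta$, and $v$ the valuation with $v(\pi)=1$. Let $\mathcal R$ be the $p$-adic completion of $\Z_p[\pi][a_1,\dots,a_{d-1}]$, with the endomorphism $\tau$ fixing $\pi$ and sending $a_n$ to $a_n^p$. We evaluate elements of $\mathcal R$ at $f$ through the Teichm\"uller lifts of its coefficients. With $a_d=1$, set
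$$\Theta(x)=\prod_{n=1}^dAH(\pi a_nx^n)=\sum_nh_nx^n,\qquad n_{ij}=\Big\lceil\frac{pi-j}{d}\Big\rceil.$$
Then $\Theta\equiv\sum_{k<p}\pi^kf^k/k!$ modulo $\pi^p$, and $v(h_{pi-j})\geq n_{ij}$. For $i,j\in I$, the integer $n_{ij}$ is $l_i+1$ if $j<\sigma i$, and $l_i$ otherwise.

Let $\mathbf H=(h_{pi-j})_{i,j\geq1}$ and $Q(T)=\det(1-T\mathbf H^{\tau^{m-1}}\cdots\mathbf H^\tau\mathbf H)$. Dwork's trace formula ({\it cf.} \cite{dwx}), after removing the index $0$ and adding the point $x=0$, reads
\begin{equation}\label{dwork}
Q(T)=L(f,T)\,(1-qT)\,Q(qT).
\end{equation}
The next lemma extends \cite{bf}, Propositions 1.1 and 2.1, to every $p$.

\begin{lemma}\label{finite}
We have $L(f,T)=\det(1-T\Gamma^{\tau^{m-1}}\cdots\Gamma)$ for a matrix
$$\Gamma_{ij}=h_{pi-j}+\sum_{k\geq d}Z_{ik}^\tau h_{pk-j}\qquad(i,j\in I),$$
with $Z_{ik}\in\mathcal R[1/\pi]$. The terms with $k<i+d$ are divisible by $\pi^p$, and the others by $\pi^{p-1+n_{ij}}$. At $a=0$, $Z_{ik}$ vanishes unless $k\equiv i\bmod d$.
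\end{lemma}

\begin{proof}
Conjugate $\mathbf H$ by multiplying its $(i,j)$ entry by $\pi^{(j-i)/d}$. Row $i$ is now divisible by $\pi^{(p-1)i/d}$. Cut the matrix into blocks $\mathbf H_{11},\dots,\mathbf H_{22}$, separating the indices $<d$ from the others. If we divide the rows of $\mathbf H_{11}$ by these powers of $\pi$, its reduction is monomial, with entries $1/l_i!$ at the places $(i,\sigma i)$. Hence $v(\mathbf H_{11}^{-1})>1-p$, whereas $\mathbf H_{21}$ and $\mathbf H_{22}$ are divisible by $p$. The map
$$Z\mapsto\mathbf H_{11}^{-1}(\mathbf H_{12}+Z^\tau\mathbf H_{22}-Z^\tau\mathbf H_{21}Z)$$
is therefore a contraction on integral matrices. Its fixed point satisfies
$$\begin{pmatrix}1&Z^\tau\\0&1\end{pmatrix}\mathbf H\begin{pmatrix}1&-Z\\0&1\end{pmatrix}=\begin{pmatrix}\Gamma&0\\\mathbf H_{21}&\mathbf H_{22}-\mathbf H_{21}Z\end{pmatrix},\qquad\Gamma=\mathbf H_{11}+Z^\tau\mathbf H_{21}.$$
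Here $v(\Gamma^{-1})>1-p$, and the last block is divisible by $p$. So $\Gamma$ gives the factor of $Q$ with $q$-adic slopes $<1$. By \eqref{dwork} this factor divides $L(f,T)$, and it has the same degree.

Undoing the conjugation gives $v(Z_{ik})\geq-t$, where $t=\lfloor(k-i)/d\rfloor$. The estimates follow from $n_{kj}\geq p$ and $n_{kj}\geq pt+n_{ij}$. At $a=0$ we have $h_n=0$ unless $d\mid n$, so the contraction preserves the last condition.
\end{proof}

\begin{proposition}\label{matrix}
There is a matrix $G=(G_{rj})_{r,j\in I}$ over $\mathcal R$ such that
$$L(f,T)=\det(1-TM^{\tau^{m-1}}\cdots M),\qquad M_{ij}=\frac{\pi^{l_i}}{l_i!}\,(1+\pi G)_{\sigma i,\,j},$$
and whose reduction $\overline G$ modulo $\pi$ has the following properties:

i) if $j\neq r$, then $\overline G_{rj}$ has no constant term;

ii) if $j<r$, its initial form is $a_{r-j}$;

iii) if $j<r$ and $p\nmid d-r$, then $\overline G_{rj}=\gamma_{d-r,j}\bmod p$.
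\end{proposition}

\begin{proof}
Write $z^{-i}=\sum_{k\geq i}U_{ik}x^{-k}$. Let $U=(U_{ik})_{i,k\in I}$, which is upper unitriangular, and set $M=U^\tau\Gamma U^{-1}$.

Fix $i$. We compute the $j$-th entry of row $i$ modulo $\pi^{\min(n_{ij}+1,\,p)}$. Right multiplication by $U^{-1}$ respects this precision, since $n_{ij}$ is nonincreasing in $j$. By Lemma \ref{finite}, $(U^\tau\Gamma)_{ij}$ is congruent to the coefficient of $x^{-j}$ in $\Theta\sum_{k\geq i}U_{ik}^\tau x^{-pk}$. The last sum is congruent to $z^{-pi}$ modulo $px^{-pi}\mathcal R[[1/x]]$. So we may replace the product by
$$\sum_{k<p}\frac{\pi^k}{k!}z^{kd-pi}.$$
Multiplying by $U^{-1}$ amounts to writing this series in the basis $(z^{-j})_{j\in I}$, modulo polynomials in $x$ and $O(x^{-d})$. The terms $k<l_i$ disappear, and the term $k=l_i$ is $\pi^{l_i}z^{-\sigma i}/l_i!$. This gives the shape of $M$. Now $d(l_i+1)\equiv d-\sigma i\bmod p$. If $p\nmid d-\sigma i$, then $l_i+1<p$, and \eqref{faber} applied to the term $k=l_i+1$ gives {\it iii)}.

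At $a=0$ we have $U=1$, and $\Gamma$ is monomial, whence {\it i)}. For {\it ii)}, work modulo $(a_1,\dots,a_{d-1})^2$, where $U^\tau$ and $Z^\tau$ agree with their values at $a=0$. For $j<\sigma i$, Lemma \ref{finite} then gives $M_{ij}\equiv\Gamma_{ij}\equiv h_{pi-j}\equiv\pi^{l_i+1}a_{\sigma i-j}/l_i!$ modulo $\pi^{l_i+2}$.
\end{proof}

\section{The minors of the Grunsky matrix.}

In this section we work in characteristic $p$. Let $R,C\subset I$ have the same cardinality $\rho\geq1$, with $\max C<\min R$ and $p\nmid d-r$ for all $r\in R$. Set
$$H=\det(\gamma_{d-r,c})_{r\in R,\,c\in C},\qquad\Delta=\det(a_{r-c})_{r\in R,\,c\in C}.$$

\subsection{Irreducibility.}
The determinant $\Delta$ is of Jacobi--Trudi type. In characteristic zero its irreducibility is a case of a result on skew Schur functions \cite{rsw}, proved by a similar induction.

\begin{proposition}\label{irr}
The polynomials $\Delta$ and $H$ are absolutely irreducible, and $\Delta$ is the initial form of $H$.
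\end{proposition}

\begin{proof}
We treat $\Delta$ by induction, the case $\rho=1$ being clear. The variables $X=a_{\max R-\min C}$ and $X'=a_{\min R-\max C}$ each occur in one entry. Their cofactors $\Delta_X$, $\Delta_{X'}$ are irreducible by induction. If $\Delta$ is reducible, one factor is free of $X$ and divides $\Delta_X$, so $\Delta=\ell\Delta_X$ with $\ell$ linear. As $\Delta_X$ involves $X'$, the form $\ell$ does not, and it divides $\Delta_{X'}$. Then $\rho=2$ and $\Delta$ is a multiple of $XX'$, which is false.

By Proposition \ref{matrix}, $\Delta$ is the initial form of $H$. Since $H$ is homogeneous for the weight, its nonconstant factors have no constant term. A factorization of $H$ would thus give one of $\Delta$.
\end{proof}

Let $K$ be the function field of the hypersurface $\Delta=0$. The cofactors of $(a_{r-c})$ are nonzero of degree $\rho-1$, hence nonzero in $K$. So over $K$ this matrix has right and left kernel vectors $(\xi_c)_{c\in C}$ and $(\eta_r)_{r\in R}$, unique up to scalars and with nonzero coordinates. We extend them by
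$$\xi_k=\sum_{c\in C}a_{k-c}\xi_c\quad(k>\max C,\ k\notin R),\qquad\eta_j=\sum_{r\in R}\eta_ra_{r-j}\quad(j<\min R,\ j\notin C),$$
where $j,k\in I$.

\begin{lemma}\label{indep}
The extended family $(\xi_k)$ is linearly independent over $K^p$. The same holds for $(\eta_j)$.
\end{lemma}

\begin{proof}
Let $c_1=\max C$, and normalize $\xi_{c_1}=1$. Consider the $\xi_k$ with $k\neq c_1$, together with the $a_n$ with $n\geq d-c_1$. They generate $K$: for $c_1<k<d$ the sum $\sum_ca_{k-c}\xi_c$ is $\xi_k$ or $0$, and this gives $a_{k-c_1}$ by descending induction. Their number is $(\rho-1)+(d-1-c_1-\rho)+c_1=d-2$, the transcendence degree of $K$. So $K$ is the field of rational functions in these elements, and the first assertion follows. For the second, replace $(R,C)$ by $(d-C,d-R)$.
\end{proof}

\subsection{Coincidences.}

\begin{proposition}\label{distinct}
Two pairs $(R,C)$ and $(R',C')$ give proportional minors $H$, $H'$ if and only if $\{C,d-R\}=\{C',d-R'\}$.
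\end{proposition}

\begin{proof}
The condition is sufficient because $\gamma$ is symmetric. Conversely, assume the minors proportional, and set $A=d-R$, $A'=d-R'$. Comparing orders, the four sets have the same size $\rho$. For a set $B$ of $n$ integers, taken in increasing order, write $W_B=\det(t_s^{u-1})_{u\in B,\,1\leq s\leq n}$.

We specialize the coordinates $b_k$ to the coefficients of $z+\sum_{s=0}^\rho y_s/(z-t_s)$, where $y_s^2=0$. From \eqref{gr},
$$-\frac{\gamma_{u,c}}d=\sum_sy_st_s^{u-1}t_s^{c-1}+\sum_{s<s'}y_sy_{s'}\frac{(t_s^{u-1}-t_{s'}^{u-1})(t_s^{c-1}-t_{s'}^{c-1})}{(t_s-t_{s'})^2}+\cdots$$
Expand the determinant on $A\times C$ by Cauchy--Binet. The coefficient of $y_1\cdots y_\rho$ is $W_AW_C$. That of $y_0\cdots y_\rho$ is $\sum_{s<s'}(\alpha_s+\alpha_{s'})(\beta_s+\beta_{s'})/(t_s-t_{s'})^2$, where $(-1)^s\alpha_s$ and $(-1)^s\beta_s$ are $W_A$ and $W_C$ in the variables other than $t_s$. As $W_AW_C$ has leading coefficient $1$, the two functions
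$$W_AW_C\qquad\text{and}\qquad\Psi=\sum_{s\neq s'}\frac{\alpha_s\beta_{s'}}{(t_s-t_{s'})^2}$$
are the same for $(A,C)$ and for $(A',C')$.

For $k\geq1$, let $B^k$ be the set obtained from $B$ by adding $k$ to its largest element. We shall use the following fact.

\smallskip
$(*)$ {\it The quotient $W_{B^k}/W_B$ determines $B$ up to translation.}
\smallskip

\noindent Indeed, if $\#B\geq2$, let $B_0=B\setminus\{\max B\}$ and let $g=\max B-\max B_0$ be the last gap. In decreasing powers of the last variable $t$, the quotient is $t^k(1+t^{-g}W_{B_0^g}/W_{B_0}+\cdots)$, and $(*)$ follows by induction. Inverting the variables, we get the same fact when the smallest element is lowered.

We first show that, after exchanging $A'$ and $C'$ if necessary, $A'=A+n$ and $C'=C-n$ for some $n$. (In characteristic zero this is a case of \cite{ra}.) We use only $W_AW_C=W_{A'}W_{C'}$, and induct on $\rho$, the case $\rho=1$ being clear. Looking at the leading coefficient in the last variable, we may assume, after an exchange and a translation, that $A'_0=A_0$ and $C'_0=C_0$. The last gaps $g,k,g',k'$ of $A,C,A',C'$ then satisfy $g+k=g'+k'$. If $g=g'$ we are done. Otherwise we may assume that $g$ is the smallest of the four, so that $g<k$ and $g<g'$. Comparing the coefficients $g$ degrees below the leading one gives $k'=g$ and $W_{A_0^g}/W_{A_0}=W_{C_0^g}/W_{C_0}$. By $(*)$, $A_0=C_0+n$ for some $n$, and $(A',C')=(C+n,A-n)$, as wanted.

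Finally suppose $A'=A+n$, $C'=C-n$ with $n\neq0$. By symmetry we may assume that $c=\min C$ is the smallest element of the four sets. Then $\min A>c$ and $\min C'>c$. In increasing powers of $t_0$, the function $\Psi$ begins with $-t_0^{c-1}W_AW_{\tilde C}$, where a tilde means that the smallest element is replaced by $-1$. The same computation for $(A',C')$ forces $\min A'=c$ and $W_AW_{\tilde C}=W_{C'}W_{\tilde A'}$. Hence $W_{\tilde C}/W_C=W_{\tilde A'}/W_{A'}$. By $(*)$ we get $A'=C$, and then $C'=A$.
\end{proof}

\section{Congruences at the vertices of $\Pi$.}

In this section we describe the slopes of $\Pi$, and the principal part of $L_n$ at a vertex. We use a periodic version of the taut string construction ({\it cf.} \cite{dk}). Choose $\varphi:I\to[0,1]$ minimizing $\sum_i\lambda_i^2$, where
$$\lambda_i=l_i+\varphi(\sigma i)-\varphi(i).$$
Varying the value $\varphi(\sigma i)$, we see that
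\begin{equation}\label{taut}
\lambda_i<\lambda_{\sigma i}\ \Rightarrow\ \varphi(\sigma i)=1,\qquad\lambda_i>\lambda_{\sigma i}\ \Rightarrow\ \varphi(\sigma i)=0.
\end{equation}

\begin{lemma}\label{poly}
The slopes of $\Pi$ are the $\lambda_i$. If $\lambda$ is not one of them, the vertex of $\Pi$ which minimizes $y-\lambda n$ comes from $S=\{i:\lambda_i<\lambda\}$, and from no other set. For $c\in C$ and $r\in R$ we have
$$\varphi(c)=0,\qquad\varphi(r)=1,\qquad l_c<\lambda<l_r,\qquad c<r,\qquad p\nmid d-r.$$
\end{lemma}

\begin{proof}
For any $S',S''\subset I$ we have $\#(\sigma S'\setminus S'')\geq\sum_{\sigma S'}\varphi-\sum_{S''}\varphi$, that is
\begin{equation}\label{dual}
\sum_{i\in S'}l_i+\#(\sigma S'\setminus S'')\geq\sum_{i\in S'}\lambda_i+\sum_{S'}\varphi-\sum_{S''}\varphi.
\end{equation}
Hence $Y(S')\geq\sum_{S'}\lambda_i$. For $S'=S$, \eqref{taut} gives the values of $\varphi$ on $C$ and $R$, and equality holds. This proves the assertions on $\Pi$. Next, $l_c\leq\lambda_c<\lambda<\lambda_r\leq l_r$, so $c<r$. If $r=\sigma i$, then $l_i\leq\lambda_i<l_r\leq p-1$, so $p$ does not divide $d-r=d(l_i+1)-pi$.
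\end{proof}

Thus $H_V$ is well defined, and section 2 applies to it when $C\neq\emptyset$; otherwise $H_V=1$. Since $l_{d-i}=p-1-l_i$, the polygon $\Pi$ is symmetric. The vertex attached to $p-1-\lambda$ comes from $S^*=I\setminus(d-S)$, with $R^*=d-C$ and $C^*=d-R$. It has the same type as $V$.

\begin{proposition}\label{cong}
The polygon $NP(f)$ lies on or above $\Pi$. For each vertex $V=(N,Y)$ of $\Pi$, there is $u\in\Z_p^\times$, independent of $f$, such that
$$L_N\equiv(-1)^Nu^m\,{\rm Norm}_{\F_q/\F_p}(H_V(f))\,\pi^{mY}\mod\pi^{mY+1}.$$
\end{proposition}

\begin{proof}
By Cauchy--Binet, $(-1)^nL_n$ is the sum of the products $\prod_{t=0}^{m-1}\det(M_{S_{t+1},S_t})^{\tau^t}$ over the sequences $S_0,\dots,S_m=S_0$ of subsets of size $n$. The valuation of $\det M_{S',S''}$ is at least the left side of \eqref{dual}. So a product has valuation at least $\sum_t\sum_{i\in S_t}\lambda_i$, which proves the first assertion. For $n=N$, this bound exceeds $mY$ unless all the $S_t$ equal $S$. Finally, $\det(1+\pi G)_{\sigma S,S}\equiv\pm\pi^{\#R}\det G_{R,C}$ modulo $\pi^{\#R+1}$, and we apply Proposition \ref{matrix} {\it iii)}.
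\end{proof}

\section{Estimates along a Hasse hypersurface.}

In this section $\lambda$ is irrational, and $V=(N,Y)$, $S$, $R$, $C$ are attached to it by Lemma \ref{poly}. We measure the rise of the polygon by
$$\delta(f,\lambda)=\min_{(n,y)\in NP(f)}(y-\lambda n)-(Y-\lambda N).$$
By symmetry, $\delta(f,\lambda)=\delta(f,p-1-\lambda)$.

\subsection{Reduction to a matrix indexed by $R\times C$.}
Consider the series $\sum_{t\in\Z}F^tc_t$ with $c_t\in\Q_q(\pi)$ and $v(c_t)-\lambda t\to\infty$, multiplied by the rule $cF=Fc^\tau$. Set $v_\lambda(\sum F^tc_t)=\min(v(c_t)-\lambda t)$. As $\lambda$ is irrational, a nonzero series has a single dominant term. So these series form a complete valued division ring.

Represent $c$ by ${\rm diag}(c,c^\tau,\dots,c^{\tau^{m-1}})$, and $F$ by $T$ times a cyclic permutation matrix, with $v_\lambda(T)=-\lambda$. For a square matrix $B$ over our ring, let $m\,\nu(B)$ be the valuation of the determinant of its image. Then $\nu$ is additive on products, it equals $v_\lambda$ in size one, and $\nu(1-B)=0$ if $B^n\to0$. The image of $1-FM$ has determinant $L(f,T^m)$, so that
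$$\nu(1-FM)=\min_{(n,y)\in NP(f)}(y-\lambda n).$$
By Gaussian elimination this number lies in $\Z+\lambda\Z$. We recover the fact that {\it the vertices of $NP(f)$ are integer points}.

From now on we assume $\rho=\#R\geq1$. We denote by $D$ the hypersurface $H_V=0$, and ``general'' means ``in a dense open subset''.

Set $\omega_i=F\pi^{l_i}/l_i!$. For $i\in S$, multiply row $i$ of $1-FM$ on the left by $-\omega_i^{-1}$, and label it by $r=\sigma i$. As linear forms in $(y_j)_{j\in I}$, the rows become
\begin{align}
&y_i-\omega_i\Big(y_{\sigma i}+\pi\sum_jG_{\sigma i,j}y_j\Big)&&(i\notin S),\label{row1}\\
&y_r-\omega_i^{-1}y_i+\pi\sum_jG_{rj}y_j&&(r=\sigma i\in\sigma S).\label{row2}
\end{align}
We use the rows \eqref{row1}, and the rows \eqref{row2} with $r\in S$, to eliminate the $y_j$, $j\notin C$, by repeated substitution. The terms produced are, up to sign, products along walks in $I$ with three kinds of steps:
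\begin{itemize}
\item forward steps $i\to\sigma i$, for $i\notin S$, with factor $\omega_i$;
\item backward steps $\sigma i\to i$, for $i\in S$, with factor $\omega_i^{-1}$;
\item jumps $r\to j$, with factor $\pi G_{rj}$.
\end{itemize}
Add $\varphi(\text{end})-\varphi(\text{start})$ to the valuation of each factor. We get $|\lambda_i-\lambda|>0$ for a forward or backward step, at least $0$ for a jump, and at least $1$ for two consecutive jumps. So the substitution converges, and the eliminated block has $\nu=0$. The remaining rows \eqref{row2} become a matrix indexed by $R\times C$, which we write $\pi\Sigma$. Since $Y=\sum_Sl_i+\rho$, we obtain
\begin{equation}\label{schur}
\delta(f,\lambda)=\nu(\Sigma).
\end{equation}

\begin{definition}
A {\it forward path} of length $b\geq1$ is a sequence of $b$ forward steps, from $j$ to $k=\sigma^bj$. Its {\it cost} is
$$e=l_j+l_{\sigma j}+\dots+l_{\sigma^{b-1}j}+1-\one_R(j)-\one_C(k),$$
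and its {\it value} is $e-\lambda b$. A {\it backward path} is a sequence of $b\geq1$ backward steps, from $k=\sigma^bj$ to $j$. Its value is $\sum_{s<b}(\lambda-l_{\sigma^sj})+1-\one_R(k)-\one_C(j)$.
\end{definition}

Put $\alpha=\varphi-\one_R$ and $\beta=1-\varphi-\one_C$. Both functions take their values in $[0,1]$, and the cost of a forward path is
\begin{equation}\label{cost}
e=\lambda_j+\dots+\lambda_{\sigma^{b-1}j}+\alpha(j)+\beta(k).
\end{equation}
So the values of forward paths are positive, and tend to infinity with the length. The map $i\mapsto d-i$ turns a backward path, read in reverse, into a forward path for $p-1-\lambda$ with the same value.

A forward step and a backward step are never adjacent. Hence the jumps cut a walk from $R$ to $C$ into pieces, each of which is a path or a single point. Counting the factors $\pi$, we get:

\smallskip
$(**)$ {\it The contribution of a walk to $\Sigma$ has valuation at least the sum of the values of its paths. This bound increases by $1$ for each single point between two jumps, for each path starting in $R$ after a jump, and for each path ending in $C$ before a jump.}
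\smallskip

\noindent In particular $\Sigma\equiv G_{R,C}$ modulo terms of positive valuation.

\subsection{The bound given by a path.}

\begin{proposition}\label{path}
For general $f\in D$, the number $\delta(f,\lambda)$ is at most the value of any path, forward or backward.
\end{proposition}

\begin{proof}
By symmetry it is enough to consider forward paths. Let $\varepsilon$ be their least value, and call {\it minimal} those of value $\varepsilon$. As $\lambda$ is irrational, the minimal paths share the same length $b$ and the same cost $e$. In particular they have distinct ends.

By $(**)$, the terms of $\Sigma$ of positive degree in $F$ have valuation at least $\varepsilon$. Equality can only come from a walk made of one minimal path, from $j$ to $k$ say, preceded by a jump if $j\notin R$ and followed by a jump if $k\notin C$. By \eqref{row1} and \eqref{row2}, each of these walks occurs once, with sign $+$.

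Fix $r_1\in R$ and $c_1\in C$. Let $(\hat\xi_c)$ and $(\hat\eta_r)$ be the cofactors of $\overline G_{R,C}$ along row $r_1$ and along column $c_1$. At a general $f\in D$ they are kernel vectors, and $\hat\xi_{c_1}=\hat\eta_{r_1}\neq0$. Lift them to $\Z_q$, and use them to perform a row operation and a column operation on $\Sigma$. We obtain
$$\begin{pmatrix}B&B'\\B''&\hat\eta\Sigma\hat\xi\end{pmatrix},$$
where $B$ has an integral inverse, and $B'$, $B''$ have positive valuation. By \eqref{schur},
$$\delta(f,\lambda)=v_\lambda(\hat\eta\Sigma\hat\xi-B''B^{-1}B').$$
A term of degree $b$ in the expansion of $B''B^{-1}B'$ contains a factor of positive degree in $F$, and another factor of positive valuation. Its valuation therefore exceeds $\varepsilon$. The coefficient of $F^b$ in $\hat\eta\Sigma\hat\xi$ is congruent modulo $\pi^{e+1}$ to $\pi^e\Phi(f)$, where
$$\Phi=\sum_{\text{minimal paths }j\to k}u_j\,\hat\eta_j^{\,p^b}\,\hat\xi_k\ \in\F_p[a_1,\dots,a_{d-1}].$$
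Here $u_j\in\F_p^\times$, and we have set $\hat\eta_j=\sum_{r\in R}\hat\eta_r\overline G_{rj}$ for $j\notin R$, and $\hat\xi_k=\sum_{c\in C}\overline G_{kc}\hat\xi_c$ for $k\notin C$. It remains to show that $H_V$ does not divide $\Phi$.

We first locate the ends of a minimal path. We have $k\notin\sigma S$, so $k\notin R$. If $k\notin C$, then $k\notin S$, and one more forward step changes the value by at most $l_k-\lambda$. Hence $l_k>\lambda$, and $k>\max C$ by Lemma \ref{poly}. Next, $j\notin C$. Suppose that $j\notin R$ and $j>\min R$. Then $l_j>\lambda$, so $b=1$, for otherwise deleting the first step would lower the value. The one step path from $\min R$ has cost at most $l_{\min R}\leq l_j\leq e$, so it is minimal too. Thus either some minimal path starts in $R$, or all of them start below $\min R$.

By Proposition \ref{matrix}, the term of $\Phi$ attached to $j\to k$ has order at least
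$$(p^b+1)(\rho-1)+p^b\big(1-\one_R(j)\big)+\big(1-\one_C(k)\big).$$
Let $n_0$ be the least of these numbers. The paths which attain it have $j\in R$ or $j<\min R$. So the part of degree $n_0$ of $\Phi$, read in the field $K$ of section 2, is a nonempty sum $\sum u_j\eta_j^{p^b}\xi_k$ with distinct indices $k$. It is nonzero by Lemma \ref{indep}. Thus $\Delta$ does not divide the initial form of $\Phi$, and $H_V$ does not divide $\Phi$.
\end{proof}

We now produce enough paths. Let $\theta=e_0/b_0$, in lowest terms, be the slope of the edge of $\Pi$ to the right of $V$.

\begin{lemma}\label{enough}
i) For $0<b<b_0$, there is a forward path of length $b$ and cost $\lceil b\theta\rceil$.

ii) There is a forward path of length $b_0$ and cost at most $e_0+1$. If there is none of cost $e_0$, then $V+(b_0,e_0)$ is a vertex of $\Pi$ of the same type as $V$.
\end{lemma}

\begin{proof}
Let $E=\{i:\lambda_i=\theta\}$. We consider paths whose steps all start in $E$. By \eqref{cost}, their {\it excess} $e-b\theta$ is $\alpha(j)+\beta(k)$. For {\it i)} we need one of excess at most $1$.

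Suppose first that $\sigma E\neq E$. Take a maximal run $j,\sigma j,\dots,\sigma^{n-1}j$ in $E$ which is not a whole cycle. By \eqref{taut}, $\alpha(j)=\beta(\sigma^nj)=0$, while $\alpha+\beta=1$ at the points in between. The run has excess $0$, so $b_0$ divides $n$. Its initial segments have excess at most $1$, which gives {\it i)}. Cut it into $n/b_0$ paths of length $b_0$. Their excesses are nonnegative integers with sum $n/b_0-1$, so one of them is zero.

Suppose now that $\sigma E=E$. The excess is $1+\varphi(j)-\varphi(\sigma^bj)$, whose mean over $j\in E$ is $1$. This gives {\it i)} and the first part of {\it ii)}. If no path of length $b_0$ has excess $0$, then $\varphi\circ\sigma^{b_0}=\varphi$ on $E$. Since $\varphi(\sigma^sj)\equiv\varphi(j)+s\theta$ modulo $1$, on each cycle in $E$ the function $\varphi$ then takes $b_0$ values, distinct modulo $1$. If $j$ is a point of the cycle where it is smallest, we get
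$$l_j+\dots+l_{\sigma^{s-1}j}=\lfloor s\theta\rfloor\qquad(s\geq1).$$
But the $l_{\sigma^sj}$ are the digits of $j/d$ in base $p$. So $j$ is determined by $\theta$, and $E$ is a single cycle, of length $b_0$. The next vertex comes from $S\cup E$, which has the same sets $R$ and $C$ as $S$.
\end{proof}

\subsection{The vertical bound.}
Paths account for the integer points to the left and to the right of $V$. We now deal with the points above $V$. Assume $d\geq4$. Set $\kappa=2$ if $p$ is odd and $2N=d-1$, and $\kappa=1$ otherwise.

When $S=\{1,\dots,N\}$, we have $Y=\sum_{i\leq N}n_{iN}$, and we define polynomials $P_k$ by
$$\det\big(\{e^{Xf}\}_{pi-j}\big)_{1\leq i,j\leq N}=X^Y\sum_{k\geq0}P_kX^k,$$
where $\{\cdot\}_n$ is the coefficient of $x^n$. The weight of $P_k$ exceeds that of $P_0$ by $kd$, and $P_k$ is $p$-integral when $n_{NN}+k<p$.

\begin{lemma}\label{next}
Assume that $S=\{1,\dots,N\}$, $2N<d<p$ and $n_{NN}+\kappa<p$. Then $P_0$ does not divide $P_\kappa$ modulo $p$.
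\end{lemma}

\begin{proof}
Write $\exp(\sum_{n<d}a_nx^n)=\sum g_n(a)x^n$. Then
\begin{equation}\label{expand}
\{e^{Xf}\}_{pi-j}=\frac{X^{l_i}}{l_i!}\sum_{k\geq0}l_i(l_i-1)\cdots(l_i-k+1)\,X^{-k}g_{\sigma i+kd-j}(Xa),
\end{equation}
and $l_i\equiv-\sigma i/d$ modulo $p$. Let $s=\det(g_{\sigma i-j})_{i,j\leq N}$, and let $s_i$ be the same determinant with $\sigma i$ replaced by $\sigma i+d$ in row $i$. Denote by an exponent $[n]$ the part of degree $n$. Up to a $p$-adic unit,
$$P_k=s^{[\rho+k]}+\sum_il_i\,s_i^{[\rho+k+1]}+\text{terms of higher degree}.$$
Suppose that $P_\kappa\equiv P_0P$ modulo $p$. Then $P$ has weight $\kappa d$, so it has no term of degree $\leq\kappa$. Consequently
\begin{equation}\label{vanish}
s^{[\rho+\kappa]}\equiv0\mod p.
\end{equation}

Up to sign, $s$ is a Schur function $s_\mu$, written in the power sums $na_n$. The Frobenius coordinates $(x_1,\dots,x_\rho\,|\,y_1,\dots,y_\rho)$ of $\mu$ are the $r-N-1$, $r\in R$, and the $N-c$, $c\in C$. Its initial form is $s^{[\rho]}=\pm\Delta$ ({\it cf.} \cite{cs}). We use two classical facts, with $\partial_n=\partial/\partial a_n$. First, by the Murnaghan--Nakayama rule \cite{ma}, $\partial_{x_1+y_1+1}$ acts on $s_\mu$, up to sign, by deleting the largest pair $(x_1|y_1)$. So \eqref{vanish} remains true after such a deletion, with $\rho-1$ in place of $\rho$. Second, the cut and join equation \cite{go} is $(\mathcal C+\mathcal J)s=\chi s$, where
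$$\mathcal C=\frac12\sum_{k,l\geq1}kl\,a_ka_l\partial_{k+l},\qquad\mathcal J=\frac12\sum_{k,l\geq1}(k+l)a_{k+l}\partial_k\partial_l$$
act on polynomials in infinitely many variables, and $\chi=\frac12\sum(x_i-y_i)(x_i+y_i+1)$. In degrees $\rho$ and $\rho+1$ it reads
\begin{equation}\label{cj}
\mathcal Js^{[\rho+1]}=\chi s^{[\rho]},\qquad\mathcal Cs^{[\rho]}+\mathcal Js^{[\rho+2]}=\chi s^{[\rho+1]}.
\end{equation}
Let $r=\sigma1$ be the residue of $p$ modulo $d$. We have $r\neq1$, since $R\neq\emptyset$.

\medskip

{\it The case $2N\leq d-2$.} Here $\kappa=1$. If $\mu$ is not self-conjugate, delete pairs until $x_1\neq y_1$ and $x_i=y_i$ for $i>1$. Then $\chi$ is prime to $p$, since $x_1+y_1+1<d$, and \eqref{cj} contradicts \eqref{vanish}.

So $\mu$ is self-conjugate: $\{1,\dots,2N\}$ is the disjoint union of $\sigma S$ and $2N+1-\sigma S$. In particular $r\leq2N$. These two sets are progressions of difference $r$ modulo $d$, so translation by $r$ moves at most two elements out of $\{1,\dots,2N\}$. The exact number is $\min(r,d-2N)$. If $d=2N+2$, then $-1$ is not a sum of two elements of $\sigma S$ modulo $d$. This forces $p\equiv\pm1$, contradicting $2\leq r\leq d-2$. Hence $r=2$, $d$ is odd, and $2N\leq d-3$.

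Now $\Delta$ involves only variables of odd index, and $P^{[2]}$ is a combination of the $a_na_{d-n}$. So $\partial=\partial_2\partial_{2N}\partial_{d-3}$ kills $(P_0P)^{[\rho+2]}$. Let us compute $\partial\sum_i2i\,s_i$. Write $\mathbf e_k$ for the row $(g_{k-j})_{j\leq N}$, which is zero for $k\leq0$. On the exterior algebra of the symbols $\mathbf e_k$, $k\geq1$, the operator $\partial_n$ acts as the derivation $\mathbf e_k\mapsto\mathbf e_{k-n}$. Our sum is $\mathcal X\Omega$, where $\Omega=\mathbf e_2\wedge\mathbf e_4\wedge\dots\wedge\mathbf e_{2N}$ and $\mathcal X$ is the derivation $\mathbf e_k\mapsto k\mathbf e_{k+d}$. Since $\partial_n\Omega=0$ for even $n$,
$$\partial\mathcal X\Omega=[\partial_2,[\partial_{2N},[\partial_{d-3},\mathcal X]]]\,\Omega.$$
This commutator kills $\mathbf e_k$ for $k<2N$, and sends $\mathbf e_{2N}$ to $(2N-(2N-2))\mathbf e_1$. The result is $\pm2\,\mathbf e_1\wedge\mathbf e_2\wedge\mathbf e_4\wedge\dots\wedge\mathbf e_{2N-2}$. It has $\rho-1$ indices larger than $N$, so its part of degree $\rho-1$ is nonzero modulo $p$. As $\rho+2<p$, the $s_i^{[\rho+2]}$ are $p$-integral, and we get $\partial P_1^{[\rho+2]}\not\equiv0$. This is a contradiction.

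\medskip

{\it The case $2N=d-1$.} Here $\kappa=2$. The set $\sigma S$ contains exactly one of $i$, $d-i$ for each $i$, so $\mu$ is self-conjugate and $\chi=0$. If $\mu\neq(1)$, deletions lead to $(n|n)$ or $(n,0|n,0)$ with $n\geq1$. Then $\pm s^{[\rho]}$ is $a_{2n+1}$ or $a_1a_{2n+1}-a_{n+1}^2$. Its image under $\mathcal C$ contains $a_1a_{2n}$, respectively $a_1^2a_{2n}$, with coefficient $2n$ or $1$. Again \eqref{cj} contradicts \eqref{vanish}.

If $\mu=(1)$, then $\sigma S=\{1,\dots,N-1,N+1\}$. Suppose $N\geq3$. If $r=N+1$, then $\sigma3=N+2$, which is excluded. If $r<N$, the first multiple of $r$ exceeding $N-1$ must be $N+1$, and the next one, $N+1+r<d$, belongs to $\sigma S$ too, which is excluded. So $N=2$, $d=5$ and $r=3$. Then $P_0$ has weight $4$, and lies in the ideal $(a_1,a_4,a_3^2)$. Take $X=1$ in \eqref{expand}, and keep only the monomials dividing $a_2^4a_3$. Modulo $p$ and up to a unit, the determinant becomes
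$$\begin{vmatrix}1-\frac15a_2a_3&-\frac1{10}a_2^2+\frac1{25}a_2^3a_3\\[3pt]a_2-\frac3{10}a_2^2a_3&-\frac1{10}a_2^3+\frac1{25}a_2^4a_3\end{vmatrix}\equiv-\frac{a_2^4a_3}{100}\mod a_3^2.$$
This monomial has weight $14$, so it occurs in $P_2$, and $P_2$ is not in the above ideal. This last contradiction ends the proof.
\end{proof}

\begin{proposition}\label{vertical}
If $d\geq4$, then $\delta(f,\lambda)\leq\kappa$ for general $f\in D$.
\end{proposition}

\begin{proof}
By symmetry we assume $2N<d$. By Proposition \ref{path} we may assume that all paths have value greater than $\kappa$. Let $j=\min(I\setminus S)$ and $i=\max S$, and put
$$k_+=\lfloor(p-1)j/d\rfloor,\qquad k_-=\lceil(p-1)i/d\rceil.$$
If $\sigma j<j$, then $\sigma j\in C$. So the path $j\to\sigma j$ has value at most $k_++1-\lambda$. In the same way, the path $\sigma i\to i$ has value at most $\lambda+1-k_-$. We deduce $k_-+\kappa\leq k_+\leq p-2$. In particular $i<j$, so that $S=\{1,\dots,N\}$, $k_-=n_{NN}$ and $p>d$.

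We have $n_{kc}\geq k_++1$ for $c\leq N<k$. By Lemma \ref{finite}, the matrix $(U_{S,S}^\tau)^{-1}M_{S,S}U_{S,S}$ is therefore congruent to $\mathbf H_{S,S}$ modulo $\pi^{k_++1}$. Row $k$ of the latter is divisible by $\pi^{n_{kN}}$, and $n_{kN}\leq k_-$. Hence
$$\det M_{S,S}\equiv\pi^Y(P_0+\dots+\pi^\kappa P_\kappa)\mod\pi^{Y+\kappa+1}.$$
So $P_0$ is proportional to $H_V$ modulo $p$. By Lemma \ref{next}, $P_\kappa(f)$ is a unit for general $f\in D$. The $P_k(f)$ lie in the unramified ring $\Z_q$, and $\kappa<p-1$, so $v(\det M_{S,S})\leq Y+\kappa$.

Let $\Sigma^0$ be the contribution to $\Sigma$ of the walks made only of jumps. Then $\pi\Sigma^0$ is the Schur complement of the block indexed by $S\cap\sigma S$ in $(1+\pi G)_{\sigma S,S}$. Thus $\Sigma^0$ is integral, and $v(\det\Sigma^0)=v(\det M_{S,S})-Y\leq\kappa$. By $(**)$, $\Sigma-\Sigma^0$ has valuation greater than $\kappa$. Hence $\nu(\Sigma)=v(\det\Sigma^0)\leq\kappa$.
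\end{proof}

\section{The strata of codimension at most one.}

\subsection{The open stratum and its complement.}
We call a type {\it nontrivial} when $C\neq\emptyset$.

\begin{theorem}\label{A}
Let $p$ be any prime not dividing $d$.

i) The generic Newton polygon is $\Pi$, and $NP(f)$ passes through a vertex $V$ of $\Pi$ if and only if $H_V(f)\neq0$.

ii) If $V$ has trivial type, $H_V=1$. Otherwise $H_V$ is absolutely irreducible.

iii) The polynomials $H_V$ and $H_{V'}$ are proportional if and only if $V$ and $V'$ have the same type.

Thus the irreducible components of the complement of the open stratum are in bijection with the nontrivial types of the vertices of $\Pi$.
\end{theorem}

\begin{proof}
Parts {\it ii)} and {\it iii)} are Propositions \ref{irr} and \ref{distinct}, which apply by Lemma \ref{poly}. In particular no $H_V$ is zero, and {\it i)} follows from Proposition \ref{cong}.
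\end{proof}

\begin{corollary}
For $p\geq3d$, the Hasse polynomial $H_{d,p}$ of \cite{bf} has exactly $(d-\gcd(d,p-1))/2$ distinct irreducible factors over $\overline{\F}_p$.
\end{corollary}

\begin{proof}
The polynomials in \cite{bf} are normalized by $a_{d-1}=0$. Translating $x$ identifies $\A^{d-1}$ with $\A^{d-2}\times\A^1$ and preserves the polygons, so we only have to count nontrivial types. There is none if $p\equiv1\bmod d$, and we exclude this case.

Since $|\lambda_i-l_i|\leq1$ and $l_{i+1}-l_i\geq3$, the vertices $V_n$ of $\Pi$ come from the sets $\{1,\dots,n\}$, $0\leq n<d$. For $n<n'$, the vertices $V_n$ and $V_{n'}$ have the same pair $(R,C)$ exactly when $\{n+1,\dots,n'\}$ is stable under $\sigma$. A stable interval of length between $2$ and $d-2$ is also a progression of difference $p$. This forces $p\equiv-1$, and then $n'=d-1-n$. So the coincidences of types are generated by $V_n\sim V_{d-1-n}$, and by $V_{n-1}\sim V_n$ when $\sigma n=n$. The nontrivial types are therefore represented once each by the $V_n$ with $0<n<d/2$ and $\sigma n\neq n$. These $n$ make up half of the $d-\gcd(d,p-1)$ residues moved by $\sigma$.
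\end{proof}

\subsection{The polygons in codimension one.}

\begin{definition}
Let $D$ be the hypersurface attached to a nontrivial type. We denote by $\Lambda_D$ the set of integer points $(n,y)$, $0\leq n\leq d-1$, lying on or above $\Pi$, from which we remove

i) the vertices of $\Pi$ of this type;

ii) the point $V+(0,1)$, if $p$ is odd and one of these vertices $V$ has abscissa $(d-1)/2$.
\end{definition}

\begin{theorem}\label{B}
Let $d\geq4$, and let $p$ be any prime not dividing $d$. For general $f\in D$, the polygon $NP(f)$ is the lower convex hull of $\Lambda_D$. These polygons are pairwise distinct, and their strata are exactly the Newton strata of codimension one. Each of these strata is geometrically irreducible.
\end{theorem}

\begin{proof}
Let $\Pi_D$ be the polygon of a general $f\in D$. We first show that its vertices belong to $\Lambda_D$. They are integer points by section 4.1, and they avoid the points {\it i)} by Theorem \ref{A}. Assume that $p$ is odd, and that $\Pi$ and $\Pi_D$ have vertices $(N,Y)$ and $(N,y)$ with $2N=d-1$. By the Lang--Weil estimate there is a field $\F_q$, with $m$ odd, over which both polygons occur. Complex conjugation satisfies $\overline{L_N}=q^NL_N/L_{2N}$, and sends $\pi$ to $-\pi$ modulo $\pi^2$. Hence $L_{2N}/q^N\equiv(-1)^{v(L_N)}$ modulo $\pi$. By Proposition \ref{cong} at the last vertex, the left side does not depend on $f$ modulo $\pi$. So $my\equiv mY$ modulo $2$, and $y\neq Y+1$. Thus $\Pi_D$ lies on or above the hull of $\Lambda_D$.

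For the converse, let $\lambda$ be irrational, and let $V$ be the corresponding vertex of $\Pi$. It is enough to show that, for every point $V+(b,e)$ of $\Lambda_D$,
$$\delta(f,\lambda)\leq e-\lambda b\qquad\text{for general }f\in D.$$
If $V$ is not of the type of $D$, then $\delta(f,\lambda)=0$ by Theorem \ref{A}, and we are done. Otherwise section 4 applies, and by symmetry we may assume $b\geq0$. If $b=0$, then $e\geq\kappa$, and we use Proposition \ref{vertical}. If $b>0$, write, in the notation of Lemma \ref{enough},
$$(b,e)=t(b_0,e_0)+(b',e'),\qquad t\geq0,\quad0\leq b'<b_0.$$
We have $e'\geq b'\theta$ and $e_0-\lambda b_0>0$. By Proposition \ref{path}, we need a path of value at most $e-\lambda b$. If $b'>0$, Lemma \ref{enough} {\it i)} provides one. If $b'=0$, then $t\geq1$, and any forward path of length $b_0$ and cost $e_0$ will do. If there is no such path, $V+(b_0,e_0)$ is a vertex of $\Pi$ which has been removed. Then $e'\geq1$, and the path of cost $e_0+1$ in Lemma \ref{enough} {\it ii)} will do. This determines $\Pi_D$.

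Finally, the vertices of $\Pi$ missed by $\Pi_D$ are exactly those of the type of $D$. So the $\Pi_D$ are distinct, and the stratum of $\Pi_D$ is contained in $D$, where it is open and dense. Any other stratum, except the open one, lies in a finite union of proper closed subsets of the hypersurfaces $D$.
\end{proof}

\begin{remark}
The degrees left aside in Theorem \ref{B} are immediate. For $d=2$ there is one stratum. For $d=3$ the only possible hypersurface is $\gamma_{1,1}=0$, with $p\equiv2\bmod3$. It consists of the translates of $x^3$, whose polygon is a straight line. For large $p$ this line is not the hull of $\Lambda_D$, so the hypothesis $d\geq4$ is needed.
\end{remark}

\begin{remark}
Take $p=2$ and $d=13$. The only interior vertex of $\Pi$ is $(6,2)$. It comes from $S=\{1,2,3,4,6,8\}$, with $R=\{12\}$ and $C=\{1\}$, so $H_V=\gamma_{1,1}=a_{11}$. The slopes are $\frac13$ and $\frac23$, six times each, when $a_{11}\neq0$. At a general point of $a_{11}=0$ they are $\frac13$, $\frac12$, $\frac23$, with multiplicities $3$, $6$, $3$.
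\end{remark}

\end{document}
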